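\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\EE{\mathbb{E}}
\def\I{\mathcal{I}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\title[Renewal theorems for RWRS by block reversal]{A short proof of the renewal theorems for random walks in random scenery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random walk in random scenery; renewal theory; potential kernel; stable distribution}

\begin{document}

\begin{abstract}
Let $Z_n=\xi_{S_1}+\dots+\xi_{S_n}$ be a one-dimensional random walk in random scenery, whose steps and scenery are normally attracted to strictly stable laws of indices $\alpha\in[1,2]$ and $\beta\in(0,2]$. Guillotin-Plantard and P\`ene determined the behaviour at infinity of the potential kernel of $Z$, in the recurrent and in the transient case. We give a short proof of both of their theorems. It rests on one bound for the characteristic function of $Z_n$, valid at all times and all frequencies, which we obtain by reversing blocks of steps of the walk.
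\end{abstract}
\maketitle

\section{Introduction}

A renewal theorem for a transient process $(Z_n)_{n\ge1}$ describes the sum $\sum_n\EE[h(Z_n-a)]$ for large $a$. For a recurrent process, the object to consider is instead the limit in $n$ of
$$K_{n,a}(h):=\sum_{k=1}^n\big\{\EE[h(Z_k)]-\EE[h(Z_k-a)]\big\}.$$
Both questions are classical for sums of independent variables (see \cite{GL,Spitzer}). For random walks in random scenery (RWRS), a model introduced by Kesten and Spitzer \cite{KS} and by Borodin \cite{Borodin}, they were answered by Guillotin-Plantard and P\`ene \cite{GP}. The purpose of this paper is to give a simpler proof of their results.

Let $(X_k)_{k\ge1}$ be i.i.d.\ with values in $\ZZ$, and let $(\xi_y)_{y\in\ZZ}$ be real, i.i.d.\ and independent of the $X_k$'s. Put $S_0:=0$, $S_n:=X_1+\dots+X_n$ and
$$N_n(y):=\sum_{k=1}^n\mathbf 1_{\{S_k=y\}},\qquad Z_n:=\sum_{k=1}^n\xi_{S_k}=\sum_{y\in\ZZ}N_n(y)\xi_y .$$
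We write $\varphi$ for the characteristic function of $\xi_0$. We assume that, for some $\beta\in(0,2]$, the sums $n^{-1/\beta}(\xi_1+\dots+\xi_n)$ converge in distribution to the strictly stable law with characteristic function
$$\phi(u)=e^{-|u|^\beta(A_1+iA_2\sgn u)}.$$
Here $A_1>0$ and $|A_2|\le A_1|\tan(\pi\beta/2)|$, with $A_2=0$ if $\beta=1$. We set $A:=A_1+iA_2$ and $\theta:=\arctan(A_2/A_1)$.

We also assume that $n^{-1/\alpha}S_n$ converges in distribution to a non-degenerate strictly stable law of index $\alpha\in[1,2]$, with characteristic function $e^{-a_0|u|}$ if $\alpha=1$. By Skorohod's invariance principle, $(n^{-1/\alpha}S_{\lfloor ns\rfloor})_{s\ge0}$ then converges to a stable L\'evy process $U$. We take the support of $X_1$ to generate $\ZZ$. This normalization is implicit in the constants of \cite{GP}, and it is harmless, since dividing the steps by a common factor does not change the law of $Z$.

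For $n\ge2$, set
$$\delta:=1-\frac1\alpha+\frac1{\alpha\beta},\qquad
g_n:=\begin{cases}n^{1-1/\alpha}&\text{if }\alpha>1,\\ \log n&\text{if }\alpha=1,\end{cases}\qquad
b_n:=g_n\Big(\frac n{g_n}\Big)^{1/\beta}.$$
Thus $b_n=n^\delta$ if $\alpha>1$, and $b_n=n^\delta(\log n)^{1-\delta}$ if $\alpha=1$. If $\alpha>1$, let $L_1$ be the local time of $U$ at time $1$ and put $\Lambda:=|L|_\beta:=(\int_\RR L_1(x)^\beta dx)^{1/\beta}$. If $\alpha=1$, put $\Lambda:=c^{1/\beta}$, where $c:=(\pi a_0)^{1-\beta}\Gamma(\beta+1)$. The basic limit theorem for RWRS states that $Z_n/b_n$ converges in distribution, with
\begin{equation}\label{LT}
\lim_{n\to\infty}\EE[e^{iuZ_n/b_n}]=\EE[\phi(u\Lambda)],\qquad u\in\RR .
\end{equation}
This is \cite[Theorem 1.1]{KS} for $\alpha>1$ and \cite[Theorem 1]{CGP} for $\alpha=1$; see also \cite{DU}. (For $\beta=1$ these references require the truncated means of $\xi_0$ to be bounded. That is automatic here, as the sums converge without centering.)

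The scenery will always be of one of the following two types.
\begin{itemize}
\item \textbf{Lattice case:} $\xi_0$ is $\ZZ$-valued and $|\varphi(u)|=1$ only for $u\in2\pi\ZZ$. Then $h$ is defined on $\ZZ$, $a$ is an integer, $I[h]:=\sum_xh(x)$ and $\I:=[-\pi,\pi]$.
\item \textbf{Strongly non-lattice case:} $\limsup_{|u|\to\infty}|\varphi(u)|<1$. Then $h$ is defined on $\RR$, $a$ is real, $I[h]:=\int_\RR h$ and $\I:=\RR$.
\end{itemize}
For a complex-valued integrable $h$ and $t\in\I$, we write $\hat h(t):=I[h(\cdot)e^{-it\,\cdot}]$. A function on $\RR$ with integrable Fourier transform is identified, as usual, with its continuous version. Finally, for $\beta\neq1$ and $(\alpha,\beta)\ne(1,2)$, let
\begin{equation}\label{Cstar}
C_*:=\frac{\Gamma(\frac1{\delta\beta})\,\Gamma(2-\frac1\delta)\,\EE[\Lambda^{-1/\delta}]}{\pi\beta\,|1-\delta|\,|A|^{1/(\delta\beta)}}\,
\sin\Big(\frac1\delta\Big(\frac\pi2-\frac\theta\beta\Big)\Big).
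\end{equation}
We will see that the expectation in \eqref{Cstar} is finite.

\subsection{Recurrent case: $\beta\in[1,2]$}

\begin{thm}[\cite{GP}]\label{rec}
Let $h$ be integrable and, in the strongly non-lattice case, let $\hat h$ be integrable too. If $(\alpha,\beta)=(1,2)$, suppose in addition that $h$ is even and that $\xi_0$ is symmetric. Then $K_a(h):=\lim_{n\to\infty}K_{n,a}(h)$ exists for every $a$, and as $a\to+\infty$:
\begin{itemize}
\item[(i)] if $\alpha>1$ and $\beta>1$, then $a^{1-1/\delta}K_a(h)\to C_*\,I[h]$;
\item[(ii)] if $\alpha\ge1$ and $\beta=1$, then $(\log a)^{-1}K_a(h)\to(\pi A_1)^{-1}I[h]$;
\item[(iii)] if $\alpha=1$ and $1<\beta<2$, then
$$\big(a^{-1}\log(a^\beta)\big)^{\beta-1}K_a(h)\to\frac{\Gamma(2-\beta)\sin(\frac{\pi\beta}2-\theta)}{\pi c\,(\beta-1)|A|}\,I[h];$$
\item[(iv)] if $\alpha=1$ and $\beta=2$, then $a^{-1}\log(a^2)K_a(h)\to(2A_1c)^{-1}I[h]$.
\end{itemize}
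\end{thm}

\noindent\textbf{Remark.} When $\alpha=1$ we have $\delta=1/\beta$ and $\Lambda^{-1/\delta}=1/c$, so the constant in (iii) is again $C_*$.

\subsection{Transient case: $\beta\in(0,1)$}

\begin{thm}[\cite{GP}]\label{trans}
Suppose that $\alpha>1$, $\beta<1$ and $\varphi=\phi$. Let $h$ be integrable on $\RR$, with $\hat h$ of class $C^1$ and with $\hat h$ and $\hat h'$ integrable. Then
$$\lim_{a\to+\infty}a^{1-1/\delta}\sum_{n\ge1}\EE[h(Z_n-a)]=C_*\,I[h].$$
\end{thm}

\subsection{Preliminaries to the proofs}

As in \cite{GP}, we start from the inversion formula
\begin{equation}\label{inv}
2\pi\,\EE[h(Z_n-a)]=\int_\I\hat h(t)\,\EE[e^{itZ_n}]\,e^{-iat}\,dt,
\end{equation}
which leads to the series $\Psi(t):=\sum_{n\ge1}\EE[e^{itZ_n}]$.

In \cite{GP}, this series is first analysed for a stable scenery, by means of negative moments of $\sum_yN_n(y)^\beta$, a Skorohod coupling, the Lambert function and Tauberian theorems. A general scenery is then compared with the stable one. That comparison imports the main estimates behind the local limit theorems of \cite{CGPS,CGP}, which split the frequencies into several ranges and, for $\alpha>1$, use the H\"older regularity of local times. We need none of this. We prove one uniform bound on $\EE[e^{itZ_n}]$ (Proposition \ref{bound}), after which $\Psi$ is a Riemann sum whose limit is read off from \eqref{LT}. Besides \eqref{LT}, the only limit theorems we quote are the invariance principle and Gnedenko's local limit theorem for the walk $S$.

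The closest antecedent of our argument is the path surgery used for high frequencies in \cite[Proposition 10]{CGPS} and \cite[Proposition 15]{CGP}. There, one fixed short loop is exchanged with the loop that has the same steps in reverse order. Here we reverse arbitrary blocks whose length depends on $t$, and this is what handles all frequencies at once. Bounding a characteristic function by a product of cosines is the familiar device from the Littlewood--Offord problem.

We now collect some elementary facts. The letter $C$ denotes constants that may change from line to line. They depend only on the laws of $X_1$ and $\xi_0$ and, where relevant, on $h$.

\smallskip\noindent\emph{The scenery.} The attraction hypothesis gives $-\log|\varphi(u)|\sim A_1|u|^\beta$ as $u\to0$. Moreover $|\varphi|<1$ on $\I\setminus\{0\}$; in the strongly non-lattice case, $|\varphi|$ would otherwise be periodic. Hence there are $\sigma,u_0>0$ such that
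\begin{equation}\label{scen}
|\varphi(u)|\le e^{-\sigma|u|^\beta}\ \text{ for }|u|\le u_0,\qquad
\sup_{t\in\I,\,|t|\ge t_0}|\varphi(t)|<1\ \text{ for every }t_0\in(0,1).
\end{equation}

\noindent\emph{The walk.} Let $d$ be the maximal span of $X_1$, let $x_0$ be a point of its support, and let $f_U$ be the density of $U(1)$. Gnedenko's theorem \cite[Theorem 4.2.1]{IL} says that $n^{1/\alpha}\PP(S_n=x)-d\,f_U(n^{-1/\alpha}x)\to0$ uniformly in $x\in nx_0+d\ZZ$. The density $f_U$ is bounded and $f_U(0)>0$, and $0\in nx_0+d\ZZ$ whenever $d$ divides $n$. So, for $n\ge2$,
\begin{equation}\label{llt}
\sup_x\PP(S_n=x)\le Cn^{-1/\alpha},\qquad C^{-1}g_n\le G_n:=\sum_{k=0}^n\PP(S_k=0)\le Cg_n .
\end{equation}
The Markov property at the first visit to $y$ gives $\EE[N_{2n}(y)]\ge\PP(N_n(y)>0)\,G_n$, and we sum this over $y$. Also $\sum_yN_n(y)^2=\sum_{j,k=1}^n\mathbf 1_{\{S_j=S_k\}}$. Therefore
\begin{equation}\label{mom}
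\EE[\#\supp N_n]\le\frac{2n}{G_n}\le\frac{Cn}{g_n},\qquad
\EE\Big[\sum_yN_n(y)^2\Big]\le2nG_n\le Cng_n .
\end{equation}

\noindent\emph{The time scale.} From now on $p:=1/\delta$. For $t\ne0$, define
$$m(t):=\min\{n\ge2:\ |t|b_n\ge1\}.$$
This is a non-increasing function of $|t|$. As $t\to0$, we have $m(t)\to\infty$ and $|t|b_{m(t)}\to1$, because $b_n/b_{n-1}\to1$. Consequently
\begin{equation}\label{masym}
m(t)\sim|t|^{-p}\ \text{ if }\alpha>1,\qquad
m(t)\sim|t|^{-\beta}\big(\log|t|^{-\beta}\big)^{1-\beta}\ \text{ if }\alpha=1 .
\end{equation}
In both cases $m(ut)/m(t)\to|u|^{-p}$ as $t\to0$ for $u\ne0$. Moreover, for every $\varepsilon>0$,
\begin{equation}\label{potter}
\frac{m(ut)}{m(t)}\le C_\varepsilon\max\big(|u|^{-p-\varepsilon},|u|^{-p+\varepsilon}\big)
\quad\text{whenever }0<|t|\le\pi,\ 0<|ut|\le\pi .
\end{equation}

We study $\Psi$ in Section \ref{S2}. Theorems \ref{rec} and \ref{trans} are deduced in Sections \ref{S3} and \ref{S4}.

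\section{Study of the series $\Psi$}\label{S2}

In this section $\alpha\in[1,2]$ and $\beta\in(0,2]$ are arbitrary, and the scenery is lattice or strongly non-lattice.

\begin{prop}\label{bound}
There are $C,\eta>0$ such that, for all $n\ge1$ and all $t\in\I\setminus\{0\}$,
$$\big|\EE[e^{itZ_n}]\big|\le C\exp\big(-\eta\,(n/m(t))^{1/4}\big).$$
\end{prop}

\begin{prop}\label{series}
For $t\in\I\setminus\{0\}$, we have $\sum_{n\ge1}|\EE[e^{itZ_n}]|\le Cm(t)$ and $\Psi(-t)=\overline{\Psi(t)}$. Moreover $\EE[\Lambda^{-p}]<\infty$, and
$$\lim_{t\downarrow0}\frac{\Psi(t)}{m(t)}=\kappa:=\Gamma\Big(1+\frac p\beta\Big)\,\EE[\Lambda^{-p}]\,A^{-p/\beta}.$$
\end{prop}

We first look at a single block. Take steps $\mathbf x=(x_1,\dots,x_m)\in\ZZ^m$ with partial sums $s_1,\dots,s_m$. If these steps are performed in reverse order, the endpoint is still $s_m$, and the intermediate positions become $s_m-s_{m-1},\dots,s_m-s_1$. The local time of the original path minus that of the reversed path is thus
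$$f_{\mathbf x}(y):=\sum_{k=1}^{m-1}\big(\mathbf 1_{\{s_k=y\}}-\mathbf 1_{\{s_m-s_k=y\}}\big).$$

\begin{lem}\label{block}
There are $M\ge1$, $q>0$ and $\rho\in(0,1)$ with the following property. For each $t\in\I\setminus\{0\}$ there is an integer $m\in[2,m(t)]$ such that, with probability at least $q$, the function $f=f_{(X_1,\dots,X_m)}$ satisfies
\begin{equation}\label{good}
\supp f\subset[-Mm^{1/\alpha},Mm^{1/\alpha}]\qquad\text{and}\qquad\prod_{y\in\ZZ}|\varphi(tf(y))|\le\rho .
\end{equation}
\end{lem}

\begin{proof}
\underline{Small $t$.} Take $m=m(t)$, and put $r:=m/g_m$ and $v_y:=|f(y)|/g_m$. We claim that, for a suitable $M$ and all large $m$, each of the events
$$\supp f\subset[-Mm^{1/\alpha},Mm^{1/\alpha}],\quad\ \#\supp f\le Mr,\quad\ \sum_yv_y^2\le Mr,\quad\ \sum_yv_y\ge\frac rM$$
has probability at least $7/8$.

For the first event, $f$ is supported in $[-w_m,w_m]$ with $w_m:=2\max_{k\le m}|S_k|$, and $m^{-1/\alpha}w_m$ is tight by the invariance principle. For the second and third, use $|f(y)|\le N_m(y)+N_m(S_m-y)$, then \eqref{mom} and Markov's inequality. For the fourth, note that
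$$w_m\sum_y|f(y)|\ge\Big|\sum_yyf(y)\Big|=\Big|\sum_{k=1}^{m-1}(2S_k-S_m)\Big| .$$
By the invariance principle, $m^{-1-1/\alpha}\sum_{k<m}(2S_k-S_m)$ converges in distribution to
$$\int_0^1(2U(s)-U(1))\,ds=\int_0^1(1-2s)\,dU(s).$$
This is a non-degenerate stable variable, so it has no atom at $0$. Since $m^{-1/\alpha}w_m$ is tight, it follows that $\limsup_m\PP(\sum_y|f(y)|<m/M)\to0$ as $M\to\infty$. The claim is proved.

With probability at least $1/2$, the four events occur together. Suppose they do, and let $\mathcal B:=\{y:(4M^2)^{-1}\le v_y\le4M^2\}$. The sites with $v_y<(4M^2)^{-1}$ contribute at most $r/(4M)$ to $\sum_yv_y$, by the second event. So do the sites with $v_y>4M^2$, by the third. The fourth then gives $\sum_{y\in\mathcal B}v_y\ge r/(2M)$, whence $\#\mathcal B\ge r/(8M^3)$.

Now $|tf(y)|=|t|b_m\,r^{-1/\beta}v_y$. Here $|t|b_m\ge1$, while $|t|b_m\to1$ and $r\to\infty$ as $t\to0$. So there is $t_0\in(0,1)$ such that, for $0<|t|\le t_0$ and $y\in\mathcal B$,
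$$(4M^2)^{-1}r^{-1/\beta}\le|tf(y)|\le u_0 .$$
By \eqref{scen}, $\prod_y|\varphi(tf(y))|\le\exp\big(-\sigma(8M^3)^{-1}(4M^2)^{-\beta}\big)$, which is a constant smaller than $1$.

\underline{The case $|t|>t_0$.} Take $m=2$, and fix two distinct points $x,x'$ in the support of $X_1$. On the event $\{X_1=x,\,X_2=x'\}$ we have $f=\mathbf 1_{\{x\}}-\mathbf 1_{\{x'\}}$. The product in \eqref{good} is then $|\varphi(t)|^2$, which is bounded away from $1$ by \eqref{scen}. It remains to enlarge $M$ so that $M\ge\max(|x|,|x'|)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bound}]
Fix $t$, let $m\le m(t)$ be given by Lemma \ref{block}, and put $J:=\lfloor(n/2m)^{1/4}\rfloor$. It suffices to prove that $|\EE[e^{itZ_n}]|\le e^{-\eta'J}$ whenever $J\ge J_0$, for some $\eta'>0$ and $J_0\ge1$ not depending on $n$ or $t$.

We select $J$ blocks of $m$ steps, each preceded by a gap of $\ell:=J^3m$ steps. That is, for $1\le j\le J$ we set
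$$T_j:=j\ell+(j-1)m,\qquad f_j:=f_{(X_{T_j+1},\dots,X_{T_j+m})},\qquad W_j:=\sum_yf_j(y)\,\xi_{S_{T_j}+y}.$$
The last block ends at time $J(\ell+m)\le2J^4m\le n$.

\underline{Reversing the blocks.} Reversing the $j$-th block changes only the positions $S_k$ with $T_j<k<T_j+m$. Hence, for any $\mathcal J\subset\{1,\dots,J\}$, reversing all the blocks indexed by $\mathcal J$ turns $Z_n$ into $Z_n-\sum_{j\in\mathcal J}W_j$. This operation is a fixed permutation of i.i.d.\ steps, so it preserves the law of $Z_n$. Averaging over the $2^J$ sets $\mathcal J$, we get
\begin{equation}\label{cos}
\big|\EE[e^{itZ_n}]\big|=\bigg|\EE\bigg[e^{itZ_n}\prod_{j=1}^J\frac{1+e^{-itW_j}}2\bigg]\bigg|
\le\EE\bigg[\prod_{j=1}^J|\cos(tW_j/2)|\bigg].
\end{equation}

\underline{Integrating over the scenery.} Call $j$ \emph{good} if $f_j$ satisfies \eqref{good} and
\begin{equation}\label{far}
|S_{T_j}-S_{T_i}|>2Mm^{1/\alpha}\quad\text{for all }i<j .
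\end{equation}
This depends only on the walk. Given the walk $S$, the variables $W_j$ with $j$ good involve disjoint parts of the scenery, so they are independent. By the Cauchy--Schwarz inequality, each of them satisfies
$$\EE\big[|\cos(tW_j/2)|\,\big|\,S\big]^2\le\frac{1+\EE[\cos(tW_j)\,|\,S]}2
=\frac{1+\re\prod_y\varphi(tf_j(y))}2\le\frac{1+\rho}2 .$$
Put $\lambda:=\sqrt{(1+\rho)/2}<1$. Bounding the other factors in \eqref{cos} by $1$, we obtain
$$\big|\EE[e^{itZ_n}]\big|\le\EE\big[\lambda^{\#\{j\ \mathrm{good}\}}\big].$$

\underline{Counting the good blocks.} Condition on the walk up to time $T_j-\ell$. This determines, for every $i<j$, the position $S_{T_i}$ and whether $i$ is good. The increment $S_{T_j}-S_{T_j-\ell}$ is an independent copy of $S_\ell$. By \eqref{llt}, the conditional probability that \eqref{far} fails is therefore at most
$$J\,(4Mm^{1/\alpha}+1)\,C\ell^{-1/\alpha}\le5MC\,J^{1-3/\alpha}\le5MC\,J^{-1/2},$$
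and this is at most $1/2$ for $J\ge J_0$. The function $f_j$ is independent of the walk up to time $T_j$. Hence $j$ is good with conditional probability at least $q/2$. Conditioning successively for $j=J,J-1,\dots,1$ gives
$$\EE\big[\lambda^{\#\{j\ \mathrm{good}\}}\big]\le\big(1-(1-\lambda)q/2\big)^J.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{series}]
The symmetry of $\Psi$ is clear, and the bound on the series follows by summing Proposition \ref{bound} over $n$. For $t>0$, write
$$\frac{\Psi(t)}{m(t)}=\int_0^\infty\EE\big[e^{itZ_{\lceil sm(t)\rceil}}\big]\,ds .$$
By Proposition \ref{bound}, the integrand is bounded in modulus by $Ce^{-\eta s^{1/4}}$. For fixed $s>0$, we have $t\,b_{\lceil sm(t)\rceil}\to s^\delta$ as $t\downarrow0$. The convergence \eqref{LT} is locally uniform in $u$, so the integrand tends to $\EE[\phi(s^\delta\Lambda)]$. By dominated convergence,
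$$\lim_{t\downarrow0}\frac{\Psi(t)}{m(t)}=\int_0^\infty\EE\big[e^{-A\Lambda^\beta s^{\delta\beta}}\big]\,ds .$$
The same argument applies to the scenery with characteristic function $e^{-A_1|u|^\beta}$, and shows that $\int_0^\infty\EE[e^{-A_1\Lambda^\beta s^{\delta\beta}}]\,ds<\infty$. This means that $\EE[\Lambda^{-p}]<\infty$, and it allows us to use Fubini's theorem. We conclude with the identity $\int_0^\infty e^{-zs^{\delta\beta}}ds=\Gamma(1+p/\beta)\,z^{-p/\beta}$, valid for $\re z>0$.
\end{proof}

To identify the constants, we will use the classical improper integral
\begin{equation}\label{euler}
\int_0^\infty u^{s-1}e^{-iu}\,du=\Gamma(s)\,e^{-i\pi s/2},\qquad0<s<1 .
\end{equation}
We also note that, since $\arg\kappa=-p\theta/\beta$ and $p/|p-1|=1/|1-\delta|$, the definition \eqref{Cstar} can be rewritten as
\begin{equation}\label{Ckappa}
C_*=\frac{\Gamma(2-p)}{\pi|p-1|}\,\re\big(\kappa\,e^{i\pi(p-1)/2}\big).
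\end{equation}

\section{Proof of Theorem \ref{rec}}\label{S3}

Here $1\le p\le2$. We have $p=1$ exactly when $\beta=1$, and $p=2$ exactly when $(\alpha,\beta)=(1,2)$. Set
$$\chi(u):=1-e^{-iu},\ \ \nu:=1\quad\text{if }p<2;\qquad\chi(u):=1-\cos u,\ \ \nu:=2\quad\text{if }p=2 .$$
In both cases $|\chi(u)|\le2\min(1,|u|^\nu)$ and $p<\nu+1$. Formula \eqref{inv} gives
$$2\pi K_{n,a}(h)=\int_\I\hat h(t)\sum_{k=1}^n\EE[e^{itZ_k}]\,\chi(at)\,dt .$$
For $p=2$ we have used, as in \cite{GP}, that $\hat h(t)$ and $\EE[e^{itZ_k}]$ are even in $t$, so that the sine term vanishes.

By Proposition \ref{series}, the integrand is dominated by $C|\hat h(t)|\,m(t)\,|\chi(at)|$. This function is integrable near $0$, by \eqref{masym} and because $p<\nu+1$. It is integrable away from $0$, where $m$ is bounded. So $K_a(h)$ exists and, uniformly in $a$,
\begin{equation}\label{Ka}
2\pi K_a(h)=\int_{-1}^1\hat h(t)\,\Psi(t)\,\chi(at)\,dt+O(1).
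\end{equation}

\underline{The case $\beta>1$.} Here $p>1$, so $a/m(1/a)\to0$. Substituting $t=u/a$ in \eqref{Ka}, we get
$$\frac{2\pi a}{m(1/a)}K_a(h)=\int_{-a}^a\hat h(u/a)\,\frac{\Psi(u/a)}{m(1/a)}\,\chi(u)\,du+o(1).$$
Choose $\varepsilon>0$ with $1<p-\varepsilon$ and $p+\varepsilon<\nu+1$. By Proposition \ref{series} and \eqref{potter}, the integrand is dominated by the integrable function $C\min(1,|u|^\nu)\max(|u|^{-p-\varepsilon},|u|^{-p+\varepsilon})$. For $u>0$ it tends to $I[h]\,\kappa\,u^{-p}\chi(u)$, and at $-u$ it tends to $I[h]\,\overline{\kappa\,u^{-p}\chi(u)}$. Hence
\begin{equation}\label{lim}
\lim_{a\to+\infty}\frac a{m(1/a)}K_a(h)=\frac{I[h]}\pi\,\re\Big(\kappa\int_0^\infty\frac{\chi(u)}{u^p}\,du\Big).
\end{equation}
If $p<2$, an integration by parts and \eqref{euler} show that the last integral equals $\frac{\Gamma(2-p)}{p-1}e^{i\pi(p-1)/2}$. The limit is then $C_*I[h]$, by \eqref{Ckappa}. If $p=2$, the integral equals $\pi/2$ and $\kappa=1/(cA_1)$, so the limit is $(2A_1c)^{-1}I[h]$. By \eqref{masym}, the factor $a/m(1/a)$ is equivalent to $a^{1-1/\delta}$ if $\alpha>1$, and to $(a^{-1}\log(a^\beta))^{\beta-1}$ if $\alpha=1$. This proves (i), (iii) and (iv).

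\underline{The case $\beta=1$.} Now $m(t)\sim1/|t|$, $\Lambda=1$ and $\kappa=1/A_1$. By Proposition \ref{series},
$$\hat h(t)\Psi(t)=\frac{A_1^{-1}I[h]+\epsilon(t)}{|t|},\qquad0<|t|\le1,$$
where $\epsilon$ is bounded and tends to $0$ at $0$. For the main term in \eqref{Ka}, we have
$$\int_{-1}^1\frac{\chi(at)}{|t|}\,dt=2\int_0^a\frac{1-\cos u}u\,du=2\log a+O(1).$$
For the remainder, we have for every $r\in(0,1)$ and $a\ge1$
$$\int_{-1}^1\frac{|\epsilon(t)\chi(at)|}{|t|}\,dt\le(4+4\log a)\sup_{0<|t|\le r}|\epsilon(t)|+C\log(1/r).$$
The remainder is therefore $o(\log a)$, and (ii) follows.\qed

\section{Proof of Theorem \ref{trans} (transient case)}\label{S4}

Here $p<1$, the scenery is strongly non-lattice, and $m(t)\le C(1+|t|^{-p})$. By Proposition \ref{series} and Fubini's theorem, we may sum \eqref{inv} over $n$:
$$2\pi\sum_{n\ge1}\EE[h(Z_n-a)]=\int_\RR F(t)\,e^{-iat}\,dt,\qquad F:=\hat h\,\Psi .$$

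We need an upper bound on $\Psi'$, but not its asymptotics. Put $V_n:=\sum_yN_n(y)^\beta\le n$. Since $\varphi=\phi$, we have $\EE[e^{itZ_n}]=\EE[e^{-At^\beta V_n}]$ for $t>0$. This function of $t$ is $C^1$, and
$$\Big|t\,\frac d{dt}\EE[e^{itZ_n}]\Big|\le\beta|A|\,\EE\big[t^\beta V_n\,e^{-A_1t^\beta V_n}\big]\le C\,\EE\big[e^{-A_1t^\beta V_n/2}\big].$$
The last expectation is the characteristic function at $t$ of another RWRS, namely the one whose scenery has characteristic function $e^{-A_1|u|^\beta/2}$. Proposition \ref{bound} applies to it, with the same $m(t)$. So the series of derivatives converges locally uniformly on $(0,\infty)$. By symmetry, $\Psi$ is $C^1$ on $\RR\setminus\{0\}$, with $|t\Psi'(t)|\le Cm(t)$. It follows that $F$ and $F'$ are integrable on $\{|t|\ge1\}$, that $F$ vanishes at infinity, and that
$$|F(t)|+|tF'(t)|\le C|t|^{-p}\qquad\text{for }0<|t|\le1 .$$

We cut the integral at $B/a$, where $1\le B\le a$, as is usual in Fourier proofs of renewal theorems (see \cite{GL}). An integration by parts gives
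$$\Big|\int_{|t|>B/a}F(t)e^{-iat}dt\Big|\le\frac1a\Big(|F(B/a)|+|F(-B/a)|+\int_{|t|>B/a}|F'(t)|\,dt\Big)\le C\,a^{p-1}B^{-p},$$
with $C$ independent of $a$ and $B$. For fixed $B$, Proposition \ref{series} and dominated convergence give, as $a\to+\infty$,
$$a^{1-p}\int_{|t|\le B/a}F(t)e^{-iat}dt=\int_{-B}^Ba^{-p}F(u/a)e^{-iu}du\longrightarrow2I[h]\,\re\Big(\kappa\int_0^Bu^{-p}e^{-iu}du\Big).$$
Now let $B\to\infty$. By \eqref{euler}, the last integral tends to $\frac{\Gamma(2-p)}{1-p}e^{i\pi(p-1)/2}$. In view of \eqref{Ckappa}, we obtain
$$\lim_{a\to+\infty}a^{1-p}\sum_{n\ge1}\EE[h(Z_n-a)]=C_*\,I[h].\qquad\Box$$

\medskip
\noindent\textbf{Remark.} Proposition \ref{bound} also gives, for $\alpha\ge1$ and in the lattice case considered here, the local limit theorems of \cite{CGPS,CGP}. Indeed, $m(1/b_n)\le n$, so \eqref{potter} yields $|\EE[e^{iuZ_n/b_n}]|\le C\exp(-\eta''|u|^{p/8})$ for some $\eta''>0$, all large $n$ and $|u|\le\pi b_n$. By Fourier inversion, \eqref{LT} and dominated convergence,
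$$b_n\PP(Z_n=x)-\frac1{2\pi}\int_\RR e^{-iux/b_n}\,\EE[\phi(u\Lambda)]\,du\longrightarrow0\quad\text{uniformly in }x\in\ZZ .$$

\end{document}
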